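# On the Formation of Condensates in Wave Kinetic Equations of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the kinetic equations of wave turbulence for Schrödinger equations with polynomial nonlinearity, in dimension $d\ge3$. The collision operator is any finite positive combination of the four-wave, six-wave and higher order operators. We prove that every nonzero bounded isotropic solution with sufficient decay blows up in finite time. Every isotropic weak solution of finite energy, whose datum has a nonzero absolutely continuous part, forms a condensate in finite time. The mass left outside the condensate is bounded above and below by multiples of $(1+t)^{-1/2}$.

## 1. Introduction

Wave turbulence describes a weakly nonlinear random field by means of its spectrum $f(t,k)$. The spectrum evolves through resonances, which can be viewed as collisions between particles of momentum $k$. The degree of the nonlinearity determines how many particles take part in a collision (cf. [DNPZ], [Na]).

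For the Schrödinger equation the frequency is $\omega=|k|^2$. A Wick ordered nonlinearity $|u|^{2n-2}u$ produces collisions with $n$ incoming and $n$ outgoing particles, described by the operator

$$
Q_n(f)(k_1)=\int\delta\Big(\sum_{i=1}^{2n}\varepsilon_ik_i\Big)\,\delta\Big(\sum_{i=1}^{2n}\varepsilon_i|k_i|^2\Big)\sum_{j=1}^{2n}\varepsilon_j\prod_{i\ne j}f(k_i)\;dk_2\cdots dk_{2n}. \tag{1.1}
$$

Here $\varepsilon_i=1$ for $i\le n$ and $\varepsilon_i=-1$ for $i>n$. Expanding a polynomial nonlinearity $P(|u|^2)u$ in Wick monomials leads formally to

$$
\partial_tf=\sum_{n=2}^N\kappa_nQ_n(f),\qquad k\in\mathbb R^d,\qquad \kappa_n\ge0,\quad\kappa_N>0. \tag{1.2}
$$

The case $N=2$ is the four-wave equation, which was derived from the cubic Schrödinger equation in [DH]. Six-wave interactions arise from the quintic equation, and they appear in models of optical and superfluid turbulence (cf. [BBKKS], [dS], [LBNR]). The Cauchy problem and scattering for a spatially inhomogeneous six-wave equation are studied in [PTV].

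A basic prediction of the theory is that mass is carried to the frequency zero in finite time, where it forms a Dirac mass, called the condensate (cf. [DNPZ], [SeT]). For the four-wave equation there are rigorous results, which we recall in Section 1.2. We know of no earlier proof of blow-up or condensation for (1.2) when $N\ge3$. We prove both for all $N\ge2$ and $d\ge3$. Throughout the paper the solutions are isotropic, that is, functions of $\omega$ only.

### 1.1. Main results

**1.** Global weak solutions exist for all measures with finite mass and energy (Theorem 2.3). Bounded solutions exist locally in time (Theorem 2.4).

**2.** A monotonicity formula holds, for collisions of any order, at every scale above which there is only a small fraction of the mass (Theorem 3.1).

**3.** If the datum has a nonzero absolutely continuous part, every weak solution $\mu_t$ contains a condensate from some finite time on, and

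$$
c\,(1+t)^{-1/2}\le\mu_t\big((0,\infty)\big)\le C\,(1+t)^{-1/2}
$$

(Theorem 4.1). The exponent depends neither on the dimension nor on the nonlinearity.

**4.** Every nonzero, nonnegative, isotropic datum bounded by $C(1+|k|)^{-\gamma}$, with $\gamma>d+2$, gives a solution that blows up in finite time (Theorem 4.2).

In points 3 and 4 the datum may be small, and it may vanish near the origin.

### 1.2. Relation with the four-wave equation

For $N=2$ and $d=3$, Escobedo and Velázquez [EV1] constructed global weak solutions. They proved blow-up and condensation for data that are sufficiently concentrated near the origin. They also found atomic data whose solutions approach the origin through a sequence of spheres and never condense. Thus some hypothesis is needed in point 3. Results for the related Nordheim equation are in [EV2], [Lu].

Staffilani and Tran [StT] treated more general dispersion relations, under a power-like lower bound for the initial mass near the origin. Luo and Liu [LL] multiplied the three-dimensional four-wave kernel by $(\omega_1\omega_2\omega_3\omega_4)^\beta$. For $0<\beta<1/4$, and with the hypothesis on the datum that we use in point 3, they proved that the solutions they construct condense, with the upper bound $t^{-(1-4\beta)/40}$. The growth $\omega\sim t^{1/2}$ of the frequencies that carry the energy is obtained heuristically in [EV1], and the corresponding quadratic model is studied in [KV].

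These four-wave condensation results rest on one fact: after symmetrization in the three given frequencies, every convex function of $\omega$ has a nondecreasing integral (cf. [EV1], [Lu]). The reason is that the collision which raises the largest frequency also raises every convex function, and outweighs the collision which lowers it. The first property fails for $n\ge3$. For instance, the collision $(x,1,0)\to(x+1-2a,a,a)$ lowers a strictly convex function if $a$ is slightly less than $1/2$. We do not know whether the full convexity inequality holds for $n\ge3$.

We use instead a single test function, whose curvature near the origin is a high power of $\omega$. As in Povzner's inequality [Po], a high power singles out the largest particle, and this gives the right sign to all collisions among low frequencies. If the high frequencies carry little mass, then only collisions with at most three of them matter, and these can be analysed directly.

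The resulting dissipation vanishes on measures carried by a sphere. We therefore make quantitative the linear instability of such measures, described heuristically in [EV1]. The absolutely continuous part of the datum supplies a perturbation which destroys a sphere at frequency $\rho$ within a time of order at most $\rho^{1/4}$. These times are summable over dyadic scales.

From [EV1] we also take the notion of weak solution with interacting condensate, the inequality of Lemma 3.2 for $n=2$, $d=3$, and the use of a truncated energy to limit the speed of the energy transfer.

### 1.3. Plan of the paper

Section 2 defines the solutions and proves their existence. Section 3 proves the monotonicity formula. Section 4 treats condensation, long time behavior and blow-up. Section 5 lists some open questions. The estimates for the collision kernel are collected in Section 6, which uses only the notation of Section 2.1.

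## 2. Well-Posedness Results

### 2.1. Weak solutions

Fix $n\ge2$ and put $\ell=2n-1$. Given $(\omega_1,\dots,\omega_\ell)\in[0,\infty)^\ell$, we always write $x\ge y\ge z$ for its three largest entries and $w$ for its smallest entry.

Let $\theta_1,\dots,\theta_\ell$ be independent and uniformly distributed on $\mathbb S^{d-1}$. If $y>0$, the variable $|\sum_i\sqrt{\omega_i}\,\theta_i|^2$ has a density $p$. For any $j$ with $\omega_j>0$,

$$
p(\xi)=\mathbb E\left[\frac1{2kq}\,g\Big(\frac{\xi-k^2-q^2}{2kq}\Big)\right],\qquad k=\sqrt{\omega_j},\quad q=\Big|\sum_{i\ne j}\sqrt{\omega_i}\,\theta_i\Big|. \tag{2.1}
$$

Here $g(s)=C_d(1-s^2)^{(d-3)/2}\mathbf 1_{|s|<1}$ is the density of $\theta_1\cdot\theta_2$. The function $p$ vanishes for $\xi\le0$ and is homogeneous of degree $-1$ in $(\omega_1,\dots,\omega_\ell,\xi)$.

Let $\varepsilon$ be uniformly distributed on the vectors in $\{\pm1\}^\ell$ with $\sum\varepsilon_i=1$. We call these vectors configurations. For a test function $\varphi$ we define

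$$
\Omega=\sum_i\varepsilon_i\omega_i,\qquad H=\varphi(\Omega)-\sum_i\varepsilon_i\varphi(\omega_i),\qquad G^n[\varphi]=\mathbb E\big[p(\Omega)H\big].
$$

Terms with $\Omega\le0$ are zero, and we set $p(\Omega)H=0$ if $y=0$. We write $G$ when $n$ and $\varphi$ are clear. Notice that $H=0$ if $\varphi$ is affine.

Suppose that $f$ is isotropic, and let $\mu$ be the image of $f\,dk$ under $k\mapsto|k|^2$. Symmetrizing (1.1) and integrating over the angles gives

$$
\int Q_n(f)\,\varphi(|k|^2)\,dk=\int G^n[\varphi]\,d\mu^{\ell}. \tag{2.2}
$$

**Lemma 2.1.** *For every configuration,*

$$
|p(\Omega)H|\le C\|\varphi'\|_\infty,\qquad |p(\Omega)H|\le C\|\varphi''\|_\infty\sqrt{xy}. \tag{2.3}
$$

*If $\varphi$ and $\varphi'$ are Lipschitz, then $G$ is bounded and continuous on $[0,\infty)^\ell$.*

*Proof.* If $x$ has the sign $+$, then $|\Omega-x|\le ny$ and the other signs add up to zero. If $x$ has the sign $-$ and $\Omega>0$, then $x,\Omega\le ny$. In both cases $|H|\le Cy\sup_{[0,nx]}|\varphi'|$. Lemma 6.1(i) now gives the first bound. It gives the second after we subtract $\varphi'(0)\omega$ from $\varphi$.

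Continuity follows from (2.3) where $y=0$, and from Lemma 6.1(vi) where $z>0$. At a point with $y>z=0$, formula (2.1) shows that $p(\Omega)$ is continuous unless $\Omega=(\sqrt x\pm\sqrt y)^2$. Since $\Omega=\pm x\pm y$, this happens only if $x=y$ and $\Omega=0$. There $H=0$, and $p$ is locally bounded. ∎

**Definition 2.2.** A weak solution of (1.2) is a narrowly continuous family $(\mu_t)_{t\ge0}$ of finite nonnegative measures on $[0,\infty)$ such that, for all bounded Lipschitz $\varphi$,

$$
\int\varphi\,d\mu_t=\int\varphi\,d\mu_0+\sum_{n=2}^N\kappa_n\int_0^t\!\int G^n[\varphi]\,d\mu_s^{2n-1}\,ds. \tag{2.4}
$$

We always assume that the initial energy $e=\int\omega\,d\mu_0$ is finite. The choice $\varphi=1$ shows that the mass $M$ is conserved. By truncation, (2.3) and dominated convergence, the energy is conserved as well, and (2.4) holds for all Lipschitz $\varphi$. If $\varphi'$ is also Lipschitz, then $\int\varphi\,d\mu_t$ is of class $C^1$ in $t$.

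### 2.2. Existence of global weak solutions

**Theorem 2.3.** *Every nonnegative measure with finite mass and energy is the datum of a weak solution.*

*Proof.* Replace $p$ by $\min(p,1/\delta)$. The equation becomes a polynomial differential equation in the space of finite measures. Its loss term is $\mu$ multiplied by a bounded function. It therefore has a nonnegative solution, which is global because the mass is conserved.

The bounds (2.3) remain valid for the truncated kernel. Hence these solutions conserve the energy, and they are tight and equicontinuous in time, uniformly in $\delta$. A subsequence converges narrowly for every $t$ as $\delta\to0$.

If $p>1/\delta$, then $\sqrt{xy}\le C\delta$ by Lemma 6.1(i). Thus the truncation changes $G$ by at most $C\|\varphi''\|_\infty\delta$. By Lemma 2.1, the limit satisfies (2.4) for $\varphi\in C_b^2$. Mollification gives (2.4) for bounded Lipschitz $\varphi$. ∎

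### 2.3. Existence of bounded solutions

Let $X_\gamma$ be the space of isotropic functions with $\|f\|_\gamma=\|(1+|k|)^\gamma f\|_\infty<\infty$.

**Theorem 2.4.** *Let $\gamma>d+2$ and $0\le f_0\in X_\gamma$. Then (1.2) has a unique maximal solution $f\in C^1([0,T_{\max});X_\gamma)$. It is nonnegative, and the associated measures satisfy (2.4) for $t<T_{\max}$. If $T_{\max}<\infty$, then $\int_0^{T_{\max}}\|f(t)\|_\infty^2\,dt=\infty$.*

*Proof.* For $j\ne1$, use the delta functions in (1.1) to eliminate $k_j$, and integrate over the angles. This produces a value of the density $p$ associated with $(\omega_i)_{i\ne j}$. By Lemma 6.1(i), that value is at most $C/(|k_a||k_b|)$, for any two distinct indices $a,b\notin\{1,j\}$.

This controls the terms of (1.1) with $j\ne1$, all of which contain the factor $f(k_1)$. In the term $j=1$, some outgoing particle satisfies $|k_i|^2\ge|k_1|^2/n$. We bound its factor by $C\|f\|_\gamma(1+|k_1|)^{-\gamma}$ and eliminate that particle. Altogether,

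$$
\|Q_n(f)\|_\gamma\le C\|f\|_\gamma\,\|f\|_{L^1}^{2n-4}\Big(\int\frac{|f|}{|k|}\,dk\Big)^2. \tag{2.5}
$$

The same argument bounds the associated multilinear operator on $X_\gamma$, so Picard's theorem applies. The right side of (1.2) is a positive operator plus $f$ times a bounded function, and Duhamel's formula gives $f\ge0$.

Identity (2.2) yields (2.4), and in particular the conservation of mass. Since $\int f/|k|\le C\|f\|_\infty+M$, the last assertion follows from (2.5) and Gronwall's lemma. ∎

## 3. A Monotonicity Formula

From now on $M=1$. This is no restriction, since dividing $\mu$ by $M$ only changes the coefficients $\kappa_n$.

Let $A\ge4$ be an even integer for which Lemma 3.3 below holds for all $n\le N$. Put $r=1/N$ and

$$
\Phi(\omega)=\frac{A\omega-\omega^A}{A-1}\quad(\omega\le1),\qquad \Phi(\omega)=1\quad(\omega\ge1),\qquad T(t,\rho)=\int\Phi\Big(\frac\omega\rho\Big)\,d\mu_t.
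$$

The function $\Phi$ is concave and nondecreasing, $\Phi'$ is Lipschitz, and $\Phi(\omega)\le2\omega$. Consequently $T$ is nonincreasing in $\rho$, and

$$
\mu_t([\rho,\infty))\le T(t,\rho)\le\frac{2e}\rho,\qquad T(t,\rho/2)\le2T(t,\rho),\qquad \lim_{\rho\to0}T(t,\rho)=\mu_t((0,\infty)). \tag{3.1}
$$

**Theorem 3.1.** *There are $\eta,c>0$, depending only on $d$, $N$ and the $\kappa_n$, with the following property. If a weak solution satisfies $T(t_0,\rho)\le\eta$, then for all $t\ge t_0$*

$$
-\partial_tT(t,\rho)\ge c\,\rho^{-A}\int_{r\rho\ge x\ge y\ge w}x^{A-3}(y-w)^2\,d\mu_t(x)\,d\mu_t(y)\,d\mu_t(w). \tag{3.2}
$$

The conclusion remains true if $\eta$ is decreased.

### 3.1. Pairing of collisions

Fix $j$ and condition on $\varepsilon_j=1$. The other signs add up to zero, and reversing all of them preserves their law. Put

$$
\Delta=\sum_{i\ne j}\varepsilon_i\omega_i,\qquad \Delta_\varphi=\sum_{i\ne j}\varepsilon_i\varphi(\omega_i),\qquad p_\pm=p(\omega_j\pm\Delta),
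$$

$$
H_\pm=\varphi(\omega_j\pm\Delta)-\varphi(\omega_j)\mp\Delta_\varphi,\qquad S=\varphi(\omega_j+\Delta)+\varphi(\omega_j-\Delta)-2\varphi(\omega_j).
$$

A configuration with $\Delta>0$ and its reverse contribute together

$$
\Pi=p_+H_++p_-H_-=p_-S+(p_+-p_-)H_+=p_+S-(p_+-p_-)H_-. \tag{3.3}
$$

If $\Delta>\omega_j$, then $p_-=0$ and $\Pi=p_+H_+$; in that case we do not use the last expression. Configurations with $\Delta=0$ cancel in pairs.

Lemma 6.1(ii) gives $p_+\ge p_-$. Therefore $\Pi\ge0$ whenever $\varphi$ is convex and $H_+\ge0$.

Write $G_j=\mathbb E[\Pi\,\mathbf 1_{\Delta>0}\mid\varepsilon_j=1]$, and write $G_x$ when $j$ is the index of $x$. Each configuration has $n$ positive signs, so

$$
G=\frac1\ell\sum_jG_j,\qquad\text{and}\qquad G=\frac n\ell\,G_x\quad\text{if }x>ny. \tag{3.4}
$$

The second identity holds because, when $x>ny$, giving $x$ the sign $-$ makes $\Omega$ negative.

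**Lemma 3.2.** *Let $\varphi$ be convex, and suppose that all the frequencies other than $x,y,z$ vanish. Then $G\ge0$. If moreover $n\ge3$ and $0<x\le2z$, then*

$$
G\ge\frac cx\,B(x,y),\qquad B(x,y):=\varphi(x+y)-\varphi(x)-\varphi(y)+\varphi(0).
$$

*Proof.* If $x$ has the sign $-$ and $\Omega>0$, then $y$ and $z$ have the sign $+$. In that case $H=\varphi(y+z-x)+\varphi(x)-\varphi(y)-\varphi(z)\ge0$.

If $x$ has the sign $+$ and $\Delta>0$, there are two possibilities:

- $\Delta=y-z$, and $H_+=\varphi(x+y-z)-\varphi(x)-\varphi(y)+\varphi(z)\ge0$;
- $\Delta=y+z$, and $H_+=B(x+y,z)+B(x,y)\ge B(x,y)\ge0$.

Hence $G\ge0$. The second possibility occurs when $n\ge3$. If $x\le2z$, it has $p_-=0$, and $p_+\ge c/x$ by Lemma 6.1(iv). ∎

In particular, for $n=2$ we have $G\ge0$ everywhere.

### 3.2. High powers

**Lemma 3.3.** *If $A$ is a sufficiently large even integer, then $G[\omega^A]\ge x^{A-3}(y-w)^2$ on $[0,\infty)^\ell$.*

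*Proof.* By homogeneity we may assume $x=1$ and $y>0$. Put $\delta=y-w$. In this proof $c$ and $C$ do not depend on $A$.

We first estimate $G_x$. All configurations satisfy $|\Delta|\le n\delta$ and $|\Delta_\varphi|\le nAy^{A-1}\delta$. The one that gives the sign $+$ to the $n$ largest frequencies has $\Delta\ge\delta$. Lemma 6.1(iii), (iv) give

$$
p_+\ge c/\sqrt y\ge c,\qquad p_+-p_-\le C\delta/y.
$$

If $\Delta\le1$, then $S\ge A(A-1)\Delta^2$ and $H_-\le\Delta_\varphi$. If $\Delta>1$ and $A\ge n$, then $H_+\ge(1+\Delta)^A-n\ge A(A-1)\Delta^2/2$. By (3.3),

$$
G_x\ge(cA^2-CA)\,\delta^2. \tag{3.5}
$$

Let $K$ be a large constant, chosen before $A$. We distinguish three cases.

*Case 1: $y\le1-K/A$.* Each configuration in which $x$ has the sign $-$ and $\Omega>0$ satisfies $H\ge1-ny^A\ge1-ne^{-K}\ge0$. Thus $G\ge(n/\ell)G_x$, and (3.5) gives the result.

*Case 2: $\delta\ge K/A$.* If $A\ge K$, the configuration with $\Delta\ge\delta$ has $H\ge e^{K/2}-n$ and $p(\Omega)\ge c/\sqrt y$. All the others have $H\ge-n$ and $p(\Omega)\le C/\sqrt y$. For $K$ large this gives $G\ge1\ge\delta^2$.

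*Case 3: $\delta':=1-w\le2K/A$.* Take $A$ so large that $n\delta'\le1/8$. For every $j$ we have

$$
S\ge e^{-4K}A(A-1)\Delta^2,\qquad H_-\le nA\delta',\qquad p_+\ge c,\qquad p_+-p_-\le C\delta'.
$$

For some $j$ there is a configuration with $\Delta\ge\delta'/2$. Indeed, we take the index of $x$ if $y-w\ge\delta'/2$, and the index of $w$ if $x-y\ge\delta'/2$. By (3.3) and the first identity in (3.4),

$$
G\ge(ce^{-4K}A^2-CA)\,\delta'^2\ge\delta^2
$$

for large $A$. The three cases cover all possibilities. ∎

### 3.3. Proof of Theorem 3.1

Let $\varphi=1-\Phi$, and let $\mu$ be a probability measure with $\int\Phi\,d\mu\le2\eta$. Then

$$
\mu((a,\infty))\le2\eta/\Phi(a)\qquad\text{for all }a>0. \tag{3.6}
$$

Let $\mathcal D$ be the integral in (3.2), formed with $\mu$ and $\rho=1$. We will prove that, for each $n\le N$,

$$
\int G^n[\varphi]\,d\mu^\ell\ge c\,\mathcal D. \tag{3.7}
$$

By scaling, (3.7) gives (3.2) whenever $T(t,\rho)\le2\eta$. The theorem then follows by continuity in $t$.

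We choose constants $r_1,r_0,L,\delta,\eta$, in this order. The constant $L$ is large, and the others are small.

**Step 1: $x\le r$.** Here $\Omega\le1$, so Lemma 3.3 gives $G\ge cx^{A-3}(y-w)^2$. This expression does not increase if $x,y,w$ are replaced by the ordered values of $\omega_1,\omega_2,\omega_3$. Since $\mu([0,r])\ge1/2$, the positive part of $G$ satisfies

$$
\int G_+\,d\mu^\ell\ge c\,\mathcal D. \tag{3.8}
$$

**Step 2: $x>r$ and $y\le r_1$.** If $r_1<r/n$, then $G=(n/\ell)G_x$. Add to $\varphi$ the affine function that makes it equal to $\omega^A/(A-1)$ on $[0,1]$. Then $\varphi'\ge c$ on $[r,\infty)$, so

$$
H_+\ge c\Delta-Cy^{A-1}(y-w).
$$

For $r_1$ small, a negative $\Pi$ therefore requires $\Delta<(y-w)/2$.

On the other hand, whenever $y$ has the sign $+$ we have $\Delta\ge(y-w)-(n-1)(z-w)$. Hence a negative $\Pi$ requires $y-w\le2n(z-w)$. Lemma 6.1(iii) now gives

$$
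G\ge-C\,\frac{y^{A-1}(z-w)^2}{xy}\ge-Cy^{A-3}(z-w)^2.
$$

The integral of the negative part $G_-$ over this region is thus at most $C\mu((r,\infty))\mathcal D\le C\eta\mathcal D$.

**Step 3: $x>r$, $y>r_1$ and $z\le r_0$.** We show that $G\ge0$ if $r_0$ is small.

In $G_x$, the configurations with $\Delta>0$ are those in which $y$ has the sign $+$. For them $H_+=B(x,y)+O(r_0)$. Since $B$ is nondecreasing in both variables,

$$
H_+\ge\tfrac12B(r,r_1)>0.
$$

Hence $G_x\ge0$. If $x-y>\ell r_0$, no other configuration has $\Omega>0$, and we are done.

Suppose that $x-y\le\ell r_0$. Every remaining configuration with $\Omega>0$, including the reverses of those just considered, gives opposite signs to $x$ and $y$. It has $\Omega=O(r_0)$ and $H=O(r_0)$. Lemma 6.1(i), (iv) yield

$$
G\ge\frac{cB(r,r_1)-Cr_0}{\sqrt{xy}}\ge0.
$$

**Step 4: $z>r_0$.** If $n=2$, then $G\ge0$ by Lemma 3.2, and (3.7) follows from (3.8). Assume that $n\ge3$. Put

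$$
m_j=\mu([2^j,2^{j+1})),\qquad b_j=2^{-j/3}m_j,\qquad \Sigma=\sum_{2^j>r_0/2}b_j^3<\infty.
$$

By Hölder's inequality,

$$
\int_{x\ge y\ge z>r_0}\frac{d\mu^3}{\sqrt{xy}}\le\sum_{\substack{i\ge j\ge k\\ 2^k>r_0/2}}b_ib_jb_k\,2^{-(i-k)/6}\,2^{-(j-k)/6}\le C\Sigma. \tag{3.9}
$$

The part of this integral where $x>Lz$ is at most $CL^{-1/6}\Sigma$.

We always have $|G|\le C/\sqrt{xy}$. So the region $x>Lz$ contributes at most $CL^{-1/6}\Sigma$ to $\int G_-$. The region where a fourth frequency exceeds $\delta$ contributes at most $C\mu((\delta,\infty))\Sigma$.

It remains to consider tuples with $z\ge r_0/2$ and $x\le Lz$ whose other frequencies are at most $\delta$. Let $G^0$ be the value of $G$ when those other frequencies are replaced by zero. The function $x\,p(\Omega)$ is homogeneous of degree zero. By Lemma 6.1(vi), it is uniformly continuous on the compact set $\{x=1,\ z\ge1/L\}$. Also, $H$ is bounded and changes by $O(\delta)$, if we extend $\varphi$ by $1$ to the negative axis. Therefore

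$$
|G-G^0|\le\frac1{Lx}
$$

for $\delta$ small enough. By Lemma 3.2, $G^0\ge0$, and $G^0\ge c/x$ if $x\le2z$. This constant $c$ depends on $r_0$, but not on $L$ or $\delta$.

Taking $x,y,z$ in the same dyadic interval, we obtain $\int G_+\,d\mu^\ell\ge c\Sigma$. By (3.9), the negative part over the present region has integral at most $C\Sigma/L$.

Collecting the four steps,

$$
\int G\,d\mu^\ell\ge c(\mathcal D+\Sigma)-C\eta\mathcal D-C\Big(L^{-1/6}+\frac\eta{\Phi(\delta)}\Big)\Sigma.
$$

We choose $L$ large, then $\delta$, and then $\eta$. This proves (3.7). ∎

## 4. Qualitative Behavior of the Solutions

### 4.1. Statement of the results

**Theorem 4.1.** *Let $d\ge3$. Suppose that $\mu_0$ has finite mass and energy, and a nonzero absolutely continuous part. There are $t_*,c,C\in(0,\infty)$ such that every weak solution of (1.2) with datum $\mu_0$ has the following properties.*

*(i) The function $t\mapsto\mu_t(\{0\})$ is positive and nondecreasing on $[t_*,\infty)$.*

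*(ii) For all $t\ge0$,*

$$
c\,(1+t)^{-1/2}\le\mu_t((0,\infty))\le C\,(1+t)^{-1/2}.
$$

**Theorem 4.2.** *Let $d\ge3$, $\gamma>d+2$ and $0\le f_0\in X_\gamma$, with $f_0\ne0$. Then $T_{\max}<\infty$, and $\limsup_{t\to T_{\max}}\|f(t)\|_\infty=\infty$.*

**Remark 4.3.** Every Dirac mass $\delta_a$ is a stationary weak solution. So the hypothesis on the absolutely continuous part cannot simply be omitted, for any $N$.

In this section constants may depend on $\mu_0$, except in Lemmas 4.4 and 4.6.

### 4.2. A lower bound for the mass near the origin

We use the test functions

$$
\zeta(\omega)=\Big(1-\frac{(\omega-b)^2}{\sigma^2}\Big)_+^2\quad(0<\sigma\le b/2),\qquad \psi(\omega)=\Big(1-\frac\omega\sigma\Big)_+^2,
$$

and we write $Y_\sigma(t)=\int\psi\,d\mu_t$.

**Lemma 4.4.** *We have*

$$
G[\zeta]\ge\mathbb E[p(\Omega)\zeta(\Omega)]\,\mathbf 1_{y\ge b/4n}-\frac C{\sqrt{b\sigma}}\sum_i\zeta(\omega_i), \tag{4.1}
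$$

$$
G[\psi]\ge\mathbb E[p(\Omega)\psi(\Omega)]\,\mathbf 1_{y\ge\sigma/2}-\frac C\sigma\sum_i\psi(\omega_i). \tag{4.2}
$$

*Proof.* Where the indicator functions equal one, both bounds follow from Lemma 6.1(i). If $y<\sigma/2$, then (4.2) follows from (2.3), because $\psi(y)\ge1/4$.

Let $0<y<b/4n$. Then $\zeta$ vanishes at all the frequencies except possibly $x$. If $\zeta(x)=0$, then $G\ge0$. Otherwise $x\ge b/2>ny$, and $G=(n/\ell)G_x$.

We claim that $S\ge-C\min(1,\Delta^2/\sigma^2)\,\zeta(x)$. For $\Delta\ge0.3\sigma$ this follows from $S\ge-2\zeta(x)$. For $|x-b|\le0.9\sigma$ it follows from $|\zeta''|\le C/\sigma^2$ and $\zeta(x)\ge c$. In the remaining case $\zeta$ is convex on $[x-\Delta,x+\Delta]$, so $S\ge0$.

Moreover $\Delta\le ny$ and $H_+\ge-\zeta(x)$, and Lemma 6.1(iii) gives $p_+-p_-\le C/b$. By (3.3),

$$
\Pi\ge-C\Big(\frac{\min(1,y^2/\sigma^2)}{\sqrt{by}}+\frac1b\Big)\zeta(x)\ge-\frac C{\sqrt{b\sigma}}\,\zeta(x).\qquad∎
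$$

**Lemma 4.5.** *Under the hypotheses of Theorem 4.1,*

$$
Y_\sigma(t)\ge\exp\big(-C(1+t)\sigma^{-1/2}\big)\qquad\text{for }t\ge1,\quad 0<\sigma\le1.
$$

*Proof.* Call a compact set $E\subset(0,\infty)$ *occupied after $t_1$* if there are $C,\sigma_0>0$ such that

$$
\mu_t([b-\sigma,b+\sigma])\ge\exp\big(-C(1+t)\sigma^{-1/2}\big)\qquad\text{for }b\in E,\quad \sigma\le\sigma_0,\quad t\ge t_1.
$$

*Step 1.* By the theorems of Lebesgue and Egorov, there is a compact set $E_0$ of positive measure such that $\mu_0([b-\sigma,b+\sigma])\ge c\sigma$ for all $b\in E_0$ and all small $\sigma$. We may assume that $E_0\subset[\beta/2,\beta]$, where $\beta=\max E_0$. By (4.1) and Gronwall's lemma, $E_0$ is occupied after $0$.

*Step 2.* Let $E\subset[\beta/2,\beta]$ be occupied after $t_1$. Let $E'\subset[\beta/2,\beta]$ be a compact set whose points have the form $b=b_1+b_2-b_3$, with $b_i\in E$ and $b_2\le b_3$. We claim that $E'$ is occupied after any $t_2>t_1$.

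Consider the tuples in which $\omega_1,\omega_2,\omega_{n+1}$ lie within $\sigma/2\ell$ of $b_1,b_2,b_3$, and the other entries lie within $\sigma/2\ell$ of $b_1$. Give the sign $+$ to the first $n$ entries. Then $|\Omega-b|\le\sigma/2$, and $p(\Omega)\ge c$ by Lemma 6.1(v).

We keep the contribution of these tuples in (4.1), for $n=N$. For small $\sigma$ and $t\ge t_1$ this gives

$$
\frac d{dt}\int\zeta\,d\mu_t\ge-C\sigma^{-1/2}\int\zeta\,d\mu_t+c\exp\big(-C(1+t)\sigma^{-1/2}\big).
$$

Integration over $[t-(t_2-t_1),t]$ proves the claim.

*Step 3.* By Steinhaus' theorem, the difference set of a set of positive measure contains a neighbourhood of zero. Step 2, with $E=E_0$ and $b_1=\beta$, therefore gives an occupied interval $[\beta-a,\beta]$. Applied to this interval, Step 2 gives $[\max(\beta-2a,\beta/2),\beta]$. After finitely many repetitions, $[\beta/2,\beta]$ is occupied after $1/2$.

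*Step 4.* For small $\sigma$, use the tuples of Step 2 with $b_1=b_2=\beta/2+\sigma/8$ and $b_3=\beta$, and with tolerance $\sigma/8\ell$. Then $\Omega\in[\sigma/8,3\sigma/8]$, and Lemma 6.1(v) gives $p(\Omega)\ge c\sigma^{d\ell}$. By (4.2),

$$
Y_\sigma'\ge-\frac C\sigma Y_\sigma+c\,\sigma^{d\ell}\exp\big(-C(1+t)\sigma^{-1/2}\big),\qquad t\ge\tfrac12.
$$

Integration over $[t-\sigma,t]$ proves the lemma for small $\sigma$. The other values follow because $Y_\sigma$ is nondecreasing in $\sigma$. ∎

### 4.3. Instability of measures concentrated near a sphere

**Lemma 4.6.** *There is $\delta_0>0$ such that the following holds if $\eta$ is small enough. Let $\sigma\le a/400$ and $h=\delta_0\sigma$. Suppose that, at some time $t$,*

$$
\mu_t([0,a-h))\le v\le\eta,\qquad \mu_t((a+h,\infty))\le3\eta.
$$

*Then $Y_\sigma'(t)\ge(c/a-Cv/\sigma)\,Y_\sigma(t)$.*

*Proof.* Call a frequency inner if it is below $a-h$, and outer if it is above $a+h$. Tuples with $w\ge\sigma$ have $G\ge0$. By (4.2), tuples with at least two inner frequencies contribute at least $-CvY_\sigma/\sigma$.

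In the remaining tuples, $w<\sigma$ is the only inner frequency, and $p\le C/a$. Those that contain an outer frequency contribute at least $-C\eta Y_\sigma/a$.

Suppose finally that all the frequencies except $w$ lie in $[a-h,a+h]$. If $w$ has the sign $-$, then $\Omega\ge x$ and $H\ge\psi(w)$. By Lemma 6.1(iv), these configurations contribute at least $c\psi(w)/a$.

If $w$ has the sign $+$, we pair at the index of $w$. Then $|\Delta|\le2nh$ and $\Delta_\psi=0$.

- For $w\le\sigma/2$ we have $|H_\pm|\le C\delta_0\psi(w)$.
- For $w>\sigma/2$ we have $S\ge0$ and $H_+\ge-\psi(w)$. The second case of Lemma 6.1(iii) gives $p_+-p_-\le C\delta_0/a$.

Thus $G\ge(c-C\delta_0)\psi(w)/a$ on these tuples. Since $\mu_t([a-h,a+h])\ge1/2$, the lemma follows for $\delta_0$ and $\eta$ small. ∎

We now fix $\eta$ so that Theorem 3.1 and Lemma 4.6 both hold, and we put $\vartheta=1/(2A+4)$.

**Proposition 4.7.** *Assume the hypotheses of Theorem 4.1. There is $C_*$ such that, if $t_0\ge1$, $\rho\le1$ and $T(t_0,\rho)\le\eta/2$, then*

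$$
T(t_0+\tau,\rho/2)\le T(t_0,\rho)+\rho^\vartheta,\qquad \tau=C_*(1+t_0)\rho^{1/4}.
$$

*Proof.* Put $\lambda=\rho^\vartheta$, and suppose that the conclusion fails. By (3.1) and Theorem 3.1, $T(\cdot,s)$ is nonincreasing on $[t_0,\infty)$ for every $s\ge\rho/2$. Hence

$$
T(t,\rho/2)-T(t,\rho)\ge\lambda\qquad\text{for }t\in[t_0,t_0+\tau],
$$

and in particular $\lambda\le\eta$. Since $\Phi(2u)-\Phi(u)\le2u\mathbf 1_{u<1}$, we get $\int_{[0,\rho]}\omega\,d\mu_t\ge\lambda\rho/2$. Therefore

$$
\mu_t([\alpha,\rho])\ge\lambda/4,\qquad \alpha:=\lambda\rho/4. \tag{4.3}
$$

Define

$$
V(t)=\int_{\rho\ge x\ge y\ge w,\ x\ge\alpha}(y-w)^2\,d\mu_t^3.
$$

Integrating (3.2) in time, at the scale $\rho/r$, gives

$$
\int_{t_0}^{t_0+\tau}V\,dt\le C\rho^3\lambda^{3-A}. \tag{4.4}
$$

Fix $t\in[t_0,t_0+\tau]$. Let $b$ be the least point of $[\alpha,\rho]$ with $\mu_t((b,\rho])\le\lambda/8$. By (4.3), both $[\alpha,b]$ and $[b,\rho]$ have mass at least $\lambda/8$. Also $\mu_t((b,\infty))\le\eta$.

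Restricting the integral $V$ to $x\ge b\ge y$, we obtain

$$
V\ge\frac\lambda{16}\iint_{[0,b]^2}(y-w)^2\,d\mu_t^2.
$$

So there is $a\in[\alpha,b]$ with $\int_{[0,b]}(a-w)^2\,d\mu_t(w)\le CV/\lambda^2$.

Put $\sigma=\alpha/400$ and $h=\delta_0\sigma$. These numbers do not depend on $t$. By Chebyshev's inequality, the mass of $[0,b]\setminus[a-h,a+h]$ is at most

$$
v(t):=\frac{CV(t)}{\lambda^4\rho^2}.
$$

If $v\le\eta$, Lemma 4.6 applies, with $a\le\rho$. If $v>\eta$, we use instead the bound $Y_\sigma'\ge-CY_\sigma/\sigma$ from (4.2). In both cases, with a larger $C$,

$$
(\log Y_\sigma)'\ge\frac c\rho-\frac{Cv}\sigma\ge\frac c\rho-\frac{CV}{\lambda^5\rho^3}.
$$

We integrate over $[t_0,t_0+\tau]$, and use $Y_\sigma\le1$, (4.4) and Lemma 4.5. This gives

$$
\tau\le C\rho\big(\lambda^{-A-2}+(1+t_0)\sigma^{-1/2}\big)\le C\big(\rho^{1/2}+(1+t_0)\rho^{(1-\vartheta)/2}\big).
$$

For $C_*$ large this is a contradiction. ∎

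### 4.4. Finite time condensation

*Proof of Theorem 4.1(i).* Choose $\rho_0\le1$ such that the scales $\rho_j=2^{-j}\rho_0$ satisfy $\sum_j\rho_j^\vartheta\le\eta/4$. The equation is invariant when $\omega$ and $t$ are multiplied by the same constant. We may therefore assume that $e\le\eta\rho_0/8$, so that $T(1,\rho_0)\le\eta/4$ by (3.1).

Let $t_0=1$ and $t_{j+1}=t_j+C_*(1+t_j)\rho_j^{1/4}$. Since $\sum_j\rho_j^{1/4}<\infty$, these times increase to a finite limit $t_*$. By Proposition 4.7 and induction,

$$
T(t_j,\rho_j)\le\frac\eta4+\sum_{i<j}\rho_i^\vartheta\le\frac\eta2.
$$

Theorem 3.1 gives $T(t,\rho_j)\le\eta/2$ for all $t\ge t_*$. Letting $j\to\infty$, we find $\mu_t((0,\infty))\le\eta/2$ for $t\ge t_*$.

Consequently (3.2) holds for all $\rho>0$ and all $t\ge t_*$. Letting $\rho\to0$ shows that $\mu_t((0,\infty))$ is nonincreasing on $[t_*,\infty)$. ∎

### 4.5. Behavior as $t\to\infty$

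*Proof of Theorem 4.1(ii).* Put

$$
u(t)=\mu_t((0,\infty)),\qquad I(t)=\int\sqrt\omega\,d\mu_t,\qquad D(t)=\sum_{j\in\mathbb Z}2^{-j/2}\,\mu_t([2^j,2^{j+1}))^2.
$$

*Upper bound.* The integral $\int_0^\infty T(t,\rho)\rho^{-1/2}d\rho$ is a constant multiple of $I(t)$. Integrate (3.2) in time and against $\rho^{-1/2}d\rho$. Keep only the triples with $w=0$ and with $x,y$ in the same dyadic interval. Since $\mu_t(\{0\})\ge1/2$, we obtain

$$
I(s_1)-I(s_2)\ge c\int_{s_1}^{s_2}D\,dt,\qquad t_*\le s_1\le s_2. \tag{4.5}
$$

By the Cauchy–Schwarz inequality and the conservation of energy, for every $R>0$,

$$
u\le CD^{1/2}R^{1/4}+eR^{-1},\qquad I\le CD^{1/2}R^{3/4}+eR^{-1/2}.
$$

The choices $R=2e/u$ and $R=(2e/I)^2$ give $D\ge cu^{5/2}$ and $D\ge cI^5$.

The second inequality and (4.5) imply $I(t)\le C(t-t_*)^{-1/4}$. Since $u$ is nonincreasing, the first one then gives, for $t\ge2t_*$,

$$
t\,u(2t)^{5/2}\le C\int_t^{2t}D\,ds\le Ct^{-1/4}.
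$$

Hence $u(2t)\le Ct^{-1/2}$. For bounded times we use $u\le1$.

*Lower bound.* Let $\chi$ be smooth, concave and nondecreasing, with $\chi(s)=s$ on $[0,1]$ and $\chi$ constant on $[2,\infty)$. Take $\varphi(\omega)=R\chi(\omega/R)$. We claim that

$$
|G|\le C\,\frac yR\,\mathbf 1_{x>R/n}.
$$

If $x\le R/n$, then $G=0$. If $y\ge R/2n^2$, the claim follows from (2.3). Otherwise $x>ny$, and (3.3), (3.4) and Lemma 6.1(i), (iii) give

$$
|G|\le\frac C{\sqrt{Ry}}\,\frac{y^2}R+\frac Cx\,y\le\frac{Cy}R.
$$

The claim implies $\big|\frac d{dt}\int\varphi\,d\mu_t\big|\le Ce^2/R^2$. Take $R=R_0(1+t)^{1/2}$, with $R_0$ large. Then $\int\varphi\,d\mu_t\ge e/2$. Since $\varphi\le2R$ and $\varphi(0)=0$, we conclude that $u(t)\ge e/4R$. ∎

### 4.6. Finite time blow-up of bounded solutions

*Proof of Theorem 4.2.* If $T_{\max}=\infty$, Theorem 2.4 gives a weak solution that is nonzero and absolutely continuous at all times. This contradicts Theorem 4.1(i). Hence $T_{\max}<\infty$, and the last assertion of Theorem 2.4 shows that $\|f(t)\|_\infty$ is unbounded. ∎

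## 5. Open Problems

- Decide whether $G^n[\varphi]\ge0$ for every convex $\varphi$ when $n\ge3$.
- Decide whether $t^{1/2}\mu_t((0,\infty))$ has a limit when $N\ge3$.
- Describe the solutions of the higher order equations in dimensions one and two. Lemma 6.1(ii) uses the fact that $g$ is nonincreasing on $[0,1]$, and this requires $d\ge3$.
- Decide whether Theorem 4.2 holds for all nonzero data without isotropy.

## 6. Auxiliary Results

In this section the constants depend only on $d$ and $n$.

**Lemma 6.1.** *Let $d\ge3$, $y>0$ and $t\ge0$.*

*(i) $p\le C/\sqrt{xy}$.*

*(ii) $p(\omega_j+t)\ge p(\omega_j-t)$ for every $j$.*

*(iii) Let $\omega_j>0$ and $Z=\max_{i\ne j}\omega_i$. Suppose either that $Z\le2\omega_j$, or that $Z\ge100\,\omega_j$ and $t\le\omega_j$. Then*

$$
p(\omega_j+t)-p(\omega_j-t)\le\frac{Ct}{\omega_jZ}.
$$

*(iv) $p(\xi)\ge c/\sqrt{xy}$ if $x-y/4\le\xi\le\sum_i\omega_i$.*

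*(v) $p(\xi)\ge c\,x^{-1}(\xi/x)^{d\ell}$ if $x\le4z$ and $0<\xi\le2x$.*

*(vi) $p(\xi)$ is continuous in $(\omega_1,\dots,\omega_\ell,\xi)$ on the set $\{z>0\}$.*

*The right side of (2.1) is independent of $j$ for every $\xi$.*

*Proof.* Let $k,q$ be as in (2.1), and let $Z=\max_{i\ne j}\omega_i$. We can write $q=|\sqrt Z\,\theta+q'\theta'|$, with $\theta,\theta',q'$ independent. If $q\le\sqrt Z/2$, then $q'\ge\sqrt Z/2$. Since $g$ is bounded, it follows that

$$
\text{on }[0,\sqrt Z/2],\text{ the law of }q\text{ has a density bounded by }Cq/Z. \tag{6.1}
$$

In particular $\mathbb E[1/q]\le C/\sqrt Z$. Taking $\omega_j=x$ proves (i).

If $z>0$, then $q$ has no atoms. By (6.1), $1/q$ is uniformly integrable, locally in the frequencies. Since $g$ is continuous away from $\pm1$, we obtain (vi). The expressions (2.1) for different $j$ are then continuous versions of the same density, so they coincide. For $z=0$ they coincide by inspection.

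*(ii).* The case $\omega_j=0$ is trivial. Otherwise put $s_\pm=(\pm t-q^2)/2kq$. Then

$$
p(\omega_j+t)-p(\omega_j-t)=\mathbb E\Big[\frac{g(s_+)-g(s_-)}{2kq}\Big]. \tag{6.2}
$$

This is nonnegative, because $|s_+|\le|s_-|$ and $g$ is even and nonincreasing on $[0,\infty)$.

*(iii).* Write $g(s)=\int\mathbf 1_{|s|<a}\,\nu(da)$, where $\nu$ is a finite positive measure on $(0,1]$. Since $g$ is smooth and even near zero, $\int a^{-1}\nu(da)<\infty$.

The sets $\{q>0:|s_+|<a\}$ and $\{q>0:|s_-|<a\}$ are intervals, of lengths $2ka$ and $2\sqrt{(k^2a^2-t)_+}$. These lengths differ by at most $2t/ka$. Hence

$$
\int_0^\infty\big(g(s_+)-g(s_-)\big)\,dq\le\frac{Ct}k.
$$

Any range of $q$ on which the density bound of (6.1) holds therefore contributes at most $Ct/(\omega_jZ)$ to (6.2). It remains to treat $q>\sqrt Z/2$.

If $Z\ge100\,\omega_j$ and $t\le\omega_j$, then $q>5k$ and $|s_\pm|>1$, so this range contributes nothing.

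Let $Z\le2\omega_j$. Suppose first that a second frequency among $(\omega_i)_{i\ne j}$ is at least $Z/(10\ell)^2$. The proof of (i), applied to these $\ell-1$ frequencies, shows that the bound of (6.1) holds for all $q$, and we are done.

Otherwise $q\le1.1\sqrt Z$. By (i) we may also assume that $t\le\sqrt{\omega_jZ}/10$. Then $|s_\pm|\le0.9$ on the remaining range. There

$$
g(s_+)-g(s_-)\le C(s_-^2-s_+^2)=Ct/\omega_j,\qquad \frac1{2kq}\le\frac CZ.
$$

This proves (iii).

*(iv) and (v).* Take $\omega_j=x$. As a function of the directions, $q$ takes every value $q_0\in[\sqrt y,\sum_{i\ne j}\sqrt{\omega_i}]$. Indeed, parallel directions give the right endpoint, alternating directions in decreasing order of length give a value at most $\sqrt y$, and the set of directions is connected. Perturbing each direction by at most $\delta/\ell$ gives

$$
\mathbb P\big(|q-q_0|\le\delta\sqrt y\big)\ge c\,\delta^{(d-1)(\ell-1)},\qquad 0<\delta\le1. \tag{6.3}
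$$

For (iv), take $q_0^2=\max(\xi-x,y)$. Then $|\xi-x-q_0^2|\le5y/4$ and $2kq_0\ge2y$. For a small fixed $\delta$, the argument of $g$ in (2.1) has modulus at most $3/4$ on the event in (6.3). Since $2kq\le C\sqrt{xy}$, we obtain (iv).

For (v), take $q_0=k$, which is allowed because $\sqrt x\le\sqrt y+\sqrt z$. Take $\delta=\frac14\sqrt{\xi/x}$. On the event in (6.3) we have $|q-k|\le\sqrt\xi/4$, and the argument $s$ of $g$ satisfies

$$
1+s=\frac{\xi-(k-q)^2}{2kq}\in\Big[\frac\xi{3x},\,1.6\Big].
$$

Thus $g(s)\ge c(\xi/x)^{(d-3)/2}$, and (v) follows from (6.3). ∎
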